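\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\eop}{\hfill$\square$}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\nopagebreak\medskip}
\begin{document}

\begin{center}
{\large\bf Finitely generated algebraically closed Lie algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every Lie algebra of countable dimension over a countable field is embedded in
a Lie algebra with two generators in which every nonconstant equation has a
solution. In particular, there are finitely generated simple Lie algebras all of whose
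nonzero inner derivations are surjective. In characteristic $0$, a nonzero
finitely generated algebraically closed Lie algebra exists if and only if the
ground field is countable.
\end{abstract}

\sect{\S 1. \ Introduction}

Shirshov [12] proved that every Lie algebra of countable dimension embeds in a
Lie algebra with two generators, and Bokut' [3] proved that every Lie algebra
embeds in an algebraically closed one. Write $F(y_1,\dots,y_n)$ for the free
Lie algebra and $L\la y\ra$ for the free product $L*F(y_1,\dots,y_n)$. Then $L$
is called {\it algebraically closed} if, for every $n$ and every
$f\in L\la y\ra\setminus L$, the equation $f=0$ has a solution in $L$. Further
embedding theorems were obtained with HNN-extensions [9] and with
Gr\"obner--Shirshov bases [4]. In [4] the two-generator algebra is made simple.

The known algebraically closed Lie algebras are built by adjoining new
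generators for one equation after another. This leaves the problem of whether
a nonzero one can be finitely generated, and more generally whether the
theorems of Shirshov and Bokut' can be combined. For groups, the corresponding
problems left by the embedding theorems of Higman, Neumann and Neumann [8] stood for
decades. Finitely generated divisible groups were found by Guba [6], verbally
complete ones by Mikhajlovskii and Olshanskii [10], and infinite ones with two
conjugacy classes by Osin [11]. For Lie algebras, to our knowledge, no nonzero finitely
generated example was known even for the equations $[a,y]=b$, $a\ne0$. In this
paper we solve the problem, for all equations at once, over every countable
field and over every field of characteristic $0$.

We solve an equation by declaring long Lie monomials $Y_k$ in the two generators
to be a solution. The leading word of the relator $f(Y_1,\dots,Y_n)$ then
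involves the coefficients of $f$, which are arbitrary. So the leading words
overlap, and the composition lemma [13] does not apply directly. Our main
observation is that it suffices to control an initial segment of each relator.
The rest of the relator may be any nonzero element of the quotient, because
the quotient is an enveloping algebra and is therefore known in advance to
have no zero divisors. The outcome is that the leading forms of the relators are strongly free in
the sense of Anick [2], or inert in the sense of Halperin and Lemaire [7].
Anick's criterion, in which the whole leading words are required not to overlap,
is the closest earlier result to this observation.

The ground field is denoted by $K$, and ``countable'' includes ``finite''. We
now describe the algebras to be used. Let $\fh$ be a Lie algebra generated by
$h_1,h_2,\dots$, and put $\Phi=\fh*F(z,s)$. Assign {\it weights}
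\begin{equation}
\wt h_i=i,\qquad \wt z=\wt s=1,\qquad \wt y_k=0. \tag{1.1}
\end{equation}
We filter $\fh$, $\Phi$, $\Phi\la y\ra$ and their enveloping algebras by letting
the $d$th term be the span of the monomials of weight at most $d$ in these
generators. The word {\it degree} is reserved for the total degree in the
$y_k$. Set
\begin{equation}
\ff=(\gr\fh)*F(z,s),\qquad E=U(\gr\fh),\qquad A=U(\ff),\qquad \cA=U(\Phi).
\tag{1.2}
\end{equation}
The algebras $E$ and $A$ are graded by weight, with finite dimensional
components. By the Poincar\'e--Birkhoff--Witt (PBW) theorem, $\gr U(\fh)=E$.
If $X$ is the span of $z,s,y_1,\dots,y_n$, then
$U(\Phi\la y\ra)=\bigoplus_m U(\fh)\otimes(X\otimes U(\fh))^{\otimes m}$, so that
$\gr U(\Phi\la y\ra)=U(\ff\la y\ra)$. The natural surjection
$\ff\la y\ra\to\gr\Phi\la y\ra$, followed by the map to $\gr U(\Phi\la y\ra)$,
is the canonical embedding. Hence
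\begin{equation}
\gr\cA=A,\qquad \gr\Phi=\ff,\qquad \gr\Phi\la y\ra=\ff\la y\ra. \tag{1.3}
\end{equation}

Let $E_+$ be the augmentation ideal of $E$, and let $D=E_+A$. Then
\begin{equation}
A=K\oplus D\oplus sA\oplus zA. \tag{1.4}
\end{equation}
A {\it word} means a word in $z,s$. Its length is denoted by $|w|$, and words are compared
lexicographically with $z>s$. For a word $w$, define the right ideal
\begin{equation}
A_{<w}=\sum_{u\text{ a proper prefix of }w}uD\ +\sum_{uz\text{ a prefix of }w}usA,
\tag{1.5}
\end{equation}
where $u$ may be empty. It contains every word of length $|w|$ which is smaller
than $w$. Put
\begin{equation}
W(p,q)=z^p(sz)^qs^2\qquad\text{for }p\ge2,\ q\ge1. \tag{1.6}
\end{equation}

Consider a finite or infinite family of pairs $(\rho_i,d_i)$, where
$\rho_i\in\Phi$ has weight at most $d_i$. Let $r_i\in\ff_{d_i}$ be the class of
$\rho_i$, and let $I$ be the ideal of $A$ generated by all $r_i$. We call the
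family {\it admissible} if the $r_i$ lie in the ideal of $\ff$ generated by
$z,s$, and there are words $P_i=W(p_i,q_i)$ with pairwise distinct $q_i$ and
homogeneous elements $t_i\in A$ such that
\begin{equation}
|P_i|+\wt t_i=d_i,\qquad t_i\notin I,\qquad P_it_i\in A_{<P_i}+I. \tag{1.7}
\end{equation}
Denote by $L=L(\fh,\rho)$ the quotient of $\Phi$ by the ideal generated by the
$\rho_i$.

Section 2 shows that $\fh$ embeds in $L(\fh,\rho)$ for every admissible family.
In Section 3 we choose the family so that $L(\fh,\rho)$ is algebraically
closed, and we show that in characteristic $0$ the field has to be countable.

\sect{\S 2. \ Embedding theorem and examples}

For a graded space $M$, write $H(M)=\sum_d(\dim M_d)\tau^d$. Inequalities
between series are meant coefficientwise. Fix an admissible family. Since
$d_i\ge|P_i|\ge2q_i+4$, the series
\begin{equation}
\Pi=\sum_i\tau^{|P_i|},\qquad R=\sum_i\tau^{d_i} \tag{2.1}
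\end{equation}
are well defined. Let $\cV$ be a homogeneous basis of a complement of $I$ in
$A$. Let $J$ be the ideal of $\cA$ generated by the $\rho_i$, so that
$U(L)=\cA/J$.

{\bf Theorem 2.1}. {\it The elements $vr_i$, for $v\in\cV$ and all $i$, form a
basis of $I$ as a right $A$-module, and
\begin{equation}
H(A/I)^{-1}=H(E)^{-1}-2\tau+R. \tag{2.2}
\end{equation}
Furthermore $\gr J=I$. In particular $L\ne0$, and the natural map $\fh\to L$ is
injective.}

{\it Proof}. Put $\bar A=A/I$ and $H=H(\bar A)$. We have $\bar A=U(\fg)$, where
$\fg$ is the quotient of $\ff$ by the ideal generated by the $r_i$. Thus
$\bar A$ has no zero divisors. Setting $z=s=0$ shows that $\gr\fh$ is a
subalgebra of $\fg$, so $\bar A$ is a free left $E$-module by the PBW theorem.
Therefore
\begin{equation}
H(\bar A/t_i\bar A)=(1-\tau^{\wt t_i})H,\qquad
H(E_+\bar A)=(1-H(E)^{-1})H. \tag{2.3}
\end{equation}

{\bf Claim 1}. If occurrences of $P_i$ and $P_k$ in a word have a position in
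common, then $i=k$ and the occurrences coincide.

Say that $P_k$ begins at a position of $P_i$. Since $P_k$ begins with $zz$ and
$P_i$ ends with $s$, this $zz$ lies in $P_i$, and hence in its initial block
$z^{p_i}$. So the initial blocks of the two occurrences end at the same place.
They are followed by $(sz)^{q_i}s^2$ and by $(sz)^{q_k}s^2$, which forces
$q_i=q_k$. Thus $i=k$, and the claim follows.

Let $\cN$ be the set of words which contain no $P_i$. Let $\cP$ be the set
of words not in $\cN$ all of whose proper prefixes are in $\cN$. By Claim 1,
$(u,i)\mapsto uP_i$, for $u\in\cN$, is a bijection onto $\cP$. The set
$\cN\cdot\{z,s\}$ is the disjoint union of $\cN\setminus\{1\}$ and $\cP$. So the
series $N=\sum_{w\in\cN}\tau^{|w|}$ satisfies $2\tau N=N-1+N\Pi$, that is,
\begin{equation}
N^{-1}=1-2\tau+\Pi. \tag{2.4}
\end{equation}
Iterating (1.4), we get
\begin{equation}
A=\bigoplus_{w\in\cN}(Kw\oplus wD)\ \oplus\ \bigoplus_{w\in\cP}wA. \tag{2.5}
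\end{equation}
For $u\in\cN\cup\cP$, the space $uA$ is the sum of those summands of (2.5) for
which $u$ is a prefix of $w$. Choose a graded complement $C_i$ of $t_i\bar A$
in $\bar A$.

{\bf Claim 2}. $\bar A$ is the sum $S$ of the spaces $Ku$, $uE_+\bar A$ and
$uP_iC_i$, for $u\in\cN$ and all $i$.

Fix a weight $d$. By (2.5), it suffices to prove that
$w\bar A_{d-|w|}\subset S$ for $w\in\cP$ with $|w|\le d$. There are finitely many such
$w$, and none is a prefix of another, so we may use induction on the
lexicographic order. Write $w=uP_i$. Then
$w\bar A=uP_iC_i+uP_it_i\bar A$, and by (1.7) the second summand lies in the
image of $uA_{<P_i}$. By (1.5), $uA_{<P_i}$ is a sum of spaces $u'D$, with $u'$ a
proper prefix of $w$, and of spaces $u'sA$, with $u'z$ a prefix of $w$. In both
cases $u'\in\cN$. Hence the image of $u'D$ lies in $S$, and
$u's\in\cN\cup\cP$. Every word of $\cP$ which begins with $u's$ is smaller than
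$w$. So, by (2.5) and induction, the weight $d$ part of the image of $u'sA$
also lies in $S$. This proves the claim.

Claim 2 and (2.3) give the upper bound
\begin{equation}
H\le N\bigl(1+(1-H(E)^{-1}+\Pi-R)H\bigr). \tag{2.6}
\end{equation}
The lower bound is obtained as in Golod and Shafarevich [5]. We have
$I=\sum_iAr_iA$ and $A=K\cV+I$. Since $d_i>0$, induction on the weight gives
$I=\sum_{v,i}vr_iA$. Thus the map
\begin{equation}
\bigoplus_{v,i}A\longrightarrow I,\qquad (a_{vi})\longmapsto\sum vr_ia_{vi},
\tag{2.7}
\end{equation}
is onto. It is homogeneous when the summand $(v,i)$ is shifted by
$\wt v+d_i$, and so
\begin{equation}
H\ge H(A)-H\cdot R\cdot H(A). \tag{2.8}
\end{equation}

Note that $H(A)^{-1}=H(E)^{-1}-2\tau$. Together with (2.4), this shows that the
series $H^*=(H(E)^{-1}-2\tau+R)^{-1}$ satisfies both (2.6) and (2.8) with
equality. The coefficient of $\tau^d$ on the right-hand side of either
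inequality depends only on the coefficients of $H$ below $\tau^d$. So if $H$
and $H^*$ agree below $\tau^d$, then (2.6) gives $H_d\le H^*_d$ and (2.8) gives
$H_d\ge H^*_d$. Hence $H=H^*$, which is (2.2). Equality now holds in (2.8), so
(2.7) is bijective. This proves the first statement.

The passage to $J$ is the usual one for strongly free relators. Lift each
$v\in\cV$ to an element $\tilde v\in\cA$ with leading form $v$, and let
$J_0=\sum\tilde v\rho_i\cA$. Consider a sum $\sum\tilde v\rho_ia_{vi}$ in which
not all $a_{vi}$ vanish. The terms of highest weight cannot cancel, because
(2.7) is injective. So the sum is nonzero and its leading form lies in $I$.
Since (2.7) is onto, $\gr J_0=I$. It follows that $\cA$ is the direct sum of
$J_0$ and the span of the $\tilde v$. Therefore
$\cA\rho_i\subset\sum_vK\tilde v\rho_i+J_0\rho_i\subset J_0$, and so
\begin{equation}
J=J_0=\bigoplus_{v,i}\tilde v\rho_i\cA,\qquad \gr J=I. \tag{2.9}
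\end{equation}
Finally, $z\notin I$ since all $d_i>1$, and $I\cap\gr\fh=0$. Hence $z\notin J$ and
$J\cap\fh=0$. \eop

{\bf Example 2.2}. (1) Let $Z_p=(\ad z)^ps$. For $p\ge2$ and $q\ge1$, let
\begin{equation}
Y(p,q)=[[\dots[[Z_p,\underbrace{Z_1],Z_1],\dots,Z_1}_{q}],s]. \tag{2.10}
\end{equation}
When the displayed brackets are expanded, we get $Z_pZ_1^qs$ together with
products which begin with $Z_1$ or $s$. The words occurring in the latter begin
with $zs$ or $s$. The largest word of $Z_pZ_1^qs$ is $z^ps(zs)^qs=W(p,q)$, with
coefficient $1$. Thus $Y(p,q)$ is homogeneous of weight $p+2q+2$, and
\begin{equation}
Y(p,q)\in W(p,q)+A_{<W(p,q)},\qquad Y(p,q)\in\sum_{j\le p}z^jsA. \tag{2.11}
\end{equation}
So any family $\rho_i=Y(p_i,q_i)-u_i$, $d_i=p_i+2q_i+2$, with the $q_i$ distinct
and $u_i\in\Phi$ of weight less than $d_i$, is admissible with $t_i=1$. The
choice $\rho_i=Y(2,i)-h_i$ gives Shirshov's embedding theorem.

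(2) For a set $Q$ of positive integers, let $L_Q$ be the quotient of $F(z,s)$
by the relators $Y(2,q)$, $q\in Q$. By (2.2), the Hilbert series of $U(L_Q)$
determines $Q$. This series is an invariant of $L_Q$, since it can be read off from
the powers of the augmentation ideal. So the $L_Q$ are pairwise
non-isomorphic.

\sect{\S 3. \ Algebraically closed algebras and the ground field}

The families of Example 2.2 have $t_i=1$. To solve arbitrary equations we
need the full freedom in the choice of $t_i$.

{\bf Theorem 3.1}. {\it {\rm(i)} Let $K$ be countable. Every Lie algebra $\fh$
of countable dimension over $K$ embeds in a nonzero algebraically closed Lie
algebra $L$ with two generators. Moreover, $L$ can be chosen so that the solutions of every nonconstant
equation in one unknown, other than $\lambda y+b=0$ with $\lambda\in K$,
$b\in L$, span an infinite dimensional subspace.

{\rm(ii)} Let $K$ have characteristic $0$. Every nonzero algebraically closed
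Lie algebra over $K$ has dimension at least $|K|$.

Thus in characteristic $0$, a nonzero finitely generated algebraically closed Lie
algebra exists if and only if $K$ is countable.}

{\it Proof}. (i) Suppose that we have a finite, possibly empty, admissible family
$(\rho_i,d_i)$, with data $r_i$, $P_i=W(p_i,q_i)$ and $t_i$. We mark the objects
attached to it with a prime. Thus $I'\subset A$ is the ideal generated by the $r_i$, the Lie
algebras $L'$ and $\fg'$ are the quotients of $\Phi$ and $\ff$ by the $\rho_i$ and the $r_i$ respectively, and
$U'=A/I'=U(\fg')$. Write $A\la y\ra=U(\ff\la y\ra)$ and
$U'\la y\ra=U(\fg'\la y\ra)$. These are the free products of $A$ and of $U'$ with
the free associative algebra on $y_1,\dots,y_n$. They are graded both by
weight and by degree.

{\bf Claim 3}. Let $Y_k=Y(p^{(k)},q^{(k)})$, $1\le k\le n$, have a common weight
$\ell$ larger than all $d_i$. Assume that the $q^{(k)}$ are distinct from one another
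and from all $q_i$. If $h\in U'\la y\ra$ is nonzero and homogeneous, of any
degree and of weight less than $\ell$, then $h(Y_1,\dots,Y_n)\ne0$ in $U'$.

Add the pairs $(Y_k,\ell)$ to the family. The new ideal $I''$ agrees with $I'$
in weights less than $\ell$, so by (2.11) the new family is admissible. Let
$\cV$ be a homogeneous basis of a complement of $I''$. By Theorem 2.1,
\[
I''=\bigoplus_{v,i}vr_iA\ \oplus\ \bigoplus_{v,k}vY_kA,
\]
each summand being free of rank one. Since $A=K\cV+I''$, we have
\[
I'=\sum_iAr_iA\subset\sum_{v,i}vr_iA+I''I'
\subset\bigoplus_{v,i}vr_iA\ \oplus\ \bigoplus_{v,k}vY_kI'.
\]
Hence $\sum vY_ka_{vk}\in I'$ implies that all $a_{vk}\in I'$. In other words,
the elements $vY_k$ of $U'$ are right linearly independent over $U'$.

Now use induction on the degree of $h$, the case of degree $0$ being trivial.
The elements of $\cV$ of weight less than $\ell$ form a basis of $U'$ in these
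weights. So if $h$ has positive degree, then $h=\sum vy_kh_{vk}$, where the
$h_{vk}$ are homogeneous, of smaller degree and of weight less than $\ell$, and
not all zero. By induction some $h_{vk}(Y)\ne0$. Therefore
$h(Y)=\sum vY_kh_{vk}(Y)\ne0$, which proves the claim.

{\bf Claim 4}. Let $f\in L'\la y\ra\setminus L'$. For all large $\ell$ there are
$Y_1,\dots,Y_n\in F(z,s)$, homogeneous of weight $\ell$ and not in $I'$, and a
pair $(\rho,d)$ with $d\ge\ell$, such that $\rho$ maps to $f(Y_1,\dots,Y_n)$ in
$L'$ and the family remains admissible when $(\rho,d)$ is added. We have
$d>\ell$ unless $f\in Ky_1+\dots+Ky_n+L'$.

Write $f=f_0+\dots+f_m$ according to degree, with $f_m\ne0$. Then $m\ge1$.
Lift each $f_j$ to an element $\tilde f_j\in\Phi\la y\ra$ which is homogeneous of degree
$j$. Choose $\tilde f_m$ of the least possible weight $c$, and let
$\tilde g\in\ff\la y\ra$ be its leading form (cf.~(1.3)).

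The image $g$ of $\tilde g$ in $\fg'\la y\ra$ is nonzero. Indeed, otherwise
$\tilde g$ is a sum of iterated brackets, of degree $m$ and weight $c$, of the $r_i$ with homogeneous elements.
Replace each $r_i$ by $\rho_i$, and the other elements by lifts of the same
degree and weight. Subtracting the result from $\tilde f_m$ gives a lift of
$f_m$ of smaller weight, or gives $0$, a contradiction.

By (1.4), $A=\bigoplus_jKz^j\oplus\bigoplus_jz^j(D+sA)$. Applying this to the
factor which precedes the first unknown, we can write in $A\la y\ra$
\begin{equation}
\tilde g=\sum_{j=0}^c\sum_{k=1}^nz^jy_kh_{jk}+g',\qquad
g'\in\sum_{j=0}^cz^j(D+sA)A\la y\ra, \tag{3.1}
\end{equation}
where $h_{jk}$ is homogeneous of degree $m-1$ and weight $c-j$. By the PBW
theorem, $\fg'\la y\ra\cap\fg'U'\la y\ra=\fg'$. Since $g$ is a nonzero Lie
element of positive degree, $g\notin\fg'U'\la y\ra$. But $g'$ and the terms of
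(3.1) with $j>0$ map into $\fg'U'\la y\ra$. So some $h_{0k}$ has nonzero image
in $U'\la y\ra$. We renumber the unknowns so that this holds for $k=1$.

Choose a positive integer $q$ larger than all $q_i$, and set
\begin{equation}
q^{(k)}=q+(k-1)(c+1),\qquad p^{(k)}=\ell-2q^{(k)}-2,\qquad
Y_k=Y(p^{(k)},q^{(k)}). \tag{3.2}
\end{equation}
Here $\ell$ is taken larger than all $d_i$ and the weights of all $\tilde f_j$,
and so large that $p^{(n)}\ge c+2$. Each $Y_k$ has weight $\ell$, and
$Y_k\notin I'$ by Claim 3. We also have
\begin{equation}
c<p^{(1)},\qquad c+p^{(k)}<p^{(1)}\quad\text{for }k\ge2. \tag{3.3}
\end{equation}

Put $\rho=\sum_j\tilde f_j(Y)$ and $d=m\ell+c$. For $j<m$, the weight of
$\tilde f_j(Y)$ is less than $m\ell$. So $\rho$ has weight at most $d$, and its
class in $\ff_d$ is $r=\tilde g(Y)$. As $m\ge1$, this element lies in the ideal
generated by $z,s$.

By Claim 3, $h_{01}(Y)\notin I'$. Let $e$ be the largest index for which
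$h_{e1}(Y)\notin I'$, and put
\begin{equation}
P=z^eW(p^{(1)},q)=W(e+p^{(1)},q),\qquad t=h_{e1}(Y). \tag{3.4}
\end{equation}
Then $|P|+\wt t=d$. Substitute $y_k=Y_k$ in (3.1) and examine the terms.
\begin{itemize}
\item The terms with $k=1$ and $j>e$ lie in $I'$.
\item The term with $k=1$ and $j=e$ lies in $Pt+A_{<P}$, by (2.11).
\item If $k=1$ and $j<e$, or if $k\ge2$, then $j+p^{(k)}<e+p^{(1)}$ by (3.3).
Hence $z^jY_kA\subset A_{<P}$, by (2.11).
\item The element $g'(Y)$ lies in $A_{<P}$, because $c<p^{(1)}$.
\end{itemize}
Let $I$ be the ideal generated by $I'$ and $r$. We have shown that
$Pt\in A_{<P}+I$. The ideals $I$ and $I'$ agree in weights less than $d$, so
neither $t$ nor any $t_i$ lies in $I$. Thus (1.7) holds for the enlarged
family. Finally, $d=\ell$ only if $m=1$ and $c=0$, in which case
$f\in\sum Ky_k+L'$. This proves the claim.

Since $K$ is countable, we can list the elements of all the algebras
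$\Phi\la y_1,\dots,y_n\ra$, $n\ge1$, in a sequence in which each of them occurs
infinitely often. Start with the empty family and go through the sequence. If
the image of the current element in $L'\la y\ra$ lies in $L'$, do nothing.
Otherwise apply Claim 4 to this image, with $\ell$ larger than all previous
$d_i$. The $d_i$ increase strictly, so each condition $t_i\notin I$ survives
in the limit. Hence the union of the families is admissible. Let
$L=L(\fh,\rho)$. By Theorem 2.1, $L\ne0$ and $\fh$ embeds in $L$.

Let $f\in L\la y\ra\setminus L$, and lift it to $\Phi\la y\ra$. At any step where
this lift is treated, its image in $L'\la y\ra$ is not in $L'$, because $L'$ maps
onto $L$. So the elements $Y_k$ chosen at that step solve $f=0$ in $L$. Thus
$L$ is algebraically closed. These solutions lie in the subalgebra generated
by $z$ and $s$. Taking $f=y-b$ for $b\in L$, we see that this subalgebra is all of
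$L$.

Suppose in addition that $n=1$ and $f\notin Ky+L$. At each of the infinitely
many steps devoted to the lift of $f$ we then have $d>\ell$. So the final ideal $I$ agrees
with $I'$ in weight $\ell$, and $Y_1\notin I$. The resulting solutions have distinct
weights and $\gr J=I$, so they are linearly independent in $L$.

(ii) Suppose that $L\ne0$ is algebraically closed and $\dim L<|K|$. We first
use Amitsur's counting argument [1]. Let $0\ne a\in L$, and regard $L$ as a
$K[x]$-module on which $x$ acts as $\ad a$. For $\lambda\in K$ and $b\in L$, the
equation $[a,y]-\lambda y=b$ is nonconstant. So $x-\lambda$ is surjective on
$L$, and hence bijective on the quotient $M$ of $L$ by its torsion submodule. If
$0\ne v\in M$, then the elements $(x-\lambda)^{-1}v$, $\lambda\in K$, are linearly
independent. This is impossible since $\dim L<|K|$. Therefore $M=0$, and every
element of $L$ is ad-locally finite.

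Given $a\ne0$, choose $h\in L$ with $[h,a]=a$. By the PBW theorem, every $b\in L$ generates the finite
dimensional module $K[\ad h]K[\ad a]b$ over the solvable Lie algebra $Kh+Ka$.
By Lie's theorem, $a=[h,a]$ acts nilpotently on this module. So every nonzero
element of $L$ is ad-locally nilpotent. This applies to $h$ and contradicts
$[h,a]=a$. \eop

{\bf Corollary 3.2}. {\it Over every countable field there are $2^{\aleph_0}$
pairwise non-isomorphic simple Lie algebras $L$ with two generators such that
\begin{enumerate}
\item[\rm(1)] every nonzero element of $U(L)$ acts surjectively on the adjoint module, and in
particular $[a,L]=L$ for all $a\ne0$;
\item[\rm(2)] every nonzero Lie polynomial in $n$ variables maps $L^n$ onto $L$;
\item[\rm(3)] for all $a\ne0$, every scalar is an eigenvalue of $\ad a$ with infinite
dimensional eigenspace.
\end{enumerate}
There is such an algebra of cohomological dimension $2$.}

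{\it Proof}. Take $L$ as in Theorem 3.1(i). The map $u\mapsto u\cdot y$ from
$U(L)$ to $L\la y\ra$ is injective, as one sees by sending $y$ to $1$ in the
semidirect product of $L$ with the regular module $U(L)$. So (1) and (3) follow
from the theorem, as does (2). Simplicity follows from (1). Each $L$ is
countable, and so it contains copies of only countably many of the algebras
$L_Q$ of Example 2.2. Letting $\fh$ run through the $L_Q$ gives
$2^{\aleph_0}$ isomorphism classes.

Now let $\fh=0$, so that $\cA$ is the free associative algebra on $z,s$. Let
$\cA_+$ be its augmentation ideal. In the exact sequence of left
$U(L)$-modules
\[
0\to J/J\cA_+\to\cA_+/J\cA_+\to U(L)\to K\to0,
\]
the module $\cA_+/J\cA_+$ is free on $z,s$. By (2.9), $J/J\cA_+$ has the
$K$-basis $\tilde v\rho_i$, and so it is free on the $\rho_i$. Hence the
cohomological dimension is at most $2$. It equals $2$ because a solution of
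$[y,z]=z$ spans, together with $z$, a two dimensional subalgebra. \eop

Single equations cannot be replaced by finite consistent systems in Theorem
3.1. Indeed, let $L\ne0$ be algebraically closed and generated by nonzero elements $x_1,\dots,x_k$, and
consider the system $[x_1,y]=\dots=[x_k,y]=0$, $[y,y']=x_1$. It is solvable in
any algebraically closed extension of the direct sum $L\oplus K$. It is not
solvable in $L$, whose center is zero.

Our method does not answer the following questions.

{\bf Problem 3.3}. Can a nonzero algebraically closed Lie algebra be finitely
presented? Can it be finitely generated over an uncountable field of positive
characteristic?

\sect{References}
{\small\parindent=0pt\parskip=5pt

[1] S.~A.~Amitsur, ``Algebras over infinite fields,'' {\it Proc.\ Amer.\ Math.\
Soc.}, {\bf 7} (1956), 35--48.

[2] D.~J.~Anick, ``Non-commutative graded algebras and their Hilbert series,''
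{\it J.~Algebra}, {\bf 78} (1982), 120--140.

[3] L.~A.~Bokut', ``Embedding Lie algebras into algebraically closed Lie
algebras,'' {\it Algebra i Logika}, {\bf 1} (1962), no.~2, 47--53.

[4] L.~A.~Bokut, Y.~Chen, Q.~Mo, ``Gr\"obner--Shirshov bases and embeddings of
algebras,'' {\it Internat.\ J.\ Algebra Comput.}, {\bf 20} (2010), 875--900.

[5] E.~S.~Golod, I.~R.~Shafarevich, ``On the class field tower,'' {\it Izv.\
Akad.\ Nauk SSSR Ser.\ Mat.}, {\bf 28} (1964), 261--272.

[6] V.~S.~Guba, ``A finitely generated complete group,'' {\it Izv.\ Akad.\ Nauk
SSSR Ser.\ Mat.}, {\bf 50} (1986), 883--924.

[7] S.~Halperin, J.-M.~Lemaire, ``Suites inertes dans les alg\`ebres de Lie
gradu\'ees,'' {\it Math.\ Scand.}, {\bf 61} (1987), 39--67.

[8] G.~Higman, B.~H.~Neumann, H.~Neumann, ``Embedding theorems for groups,''
{\it J.~London Math.\ Soc.}, {\bf 24} (1949), 247--254.

[9] A.~I.~Lichtman, M.~Shirvani, ``HNN-extensions of Lie algebras,'' {\it Proc.\
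Amer.\ Math.\ Soc.}, {\bf 125} (1997), 3501--3508.

[10] K.~V.~Mikhajlovskii, A.~Yu.~Olshanskii, ``Some constructions relating to
hyperbolic groups,'' in {\it Geometry and Cohomology in Group Theory}, London
Math.\ Soc.\ Lecture Note Ser.\ {\bf 252} (1998), 263--290.

[11] D.~Osin, ``Small cancellations over relatively hyperbolic groups and
embedding theorems,'' {\it Ann.\ of Math.}, {\bf 172} (2010), 1--39.

[12] A.~I.~Shirshov, ``On free Lie rings,'' {\it Mat.\ Sb.}, {\bf 45} (1958),
113--122.

[13] A.~I.~Shirshov, ``Some algorithmic problems for Lie algebras,'' {\it Sibirsk.\
Mat.\ Zh.}, {\bf 3} (1962), 292--296.

}
\end{document}
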